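\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Kd}{K^{\mathrm{dyn}}}
\newcommand{\dv}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Flow polytopes of signed graphs and Dirichlet's integral]{Flow polytopes of signed graphs and Dirichlet's integral}
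\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M\'esz\'aros and Morales that the volume of the flow polytope of a signed graph is a value of the dynamic Kostant partition function. Their proof subdivides the polytope and enumerates the pieces by a bijection. Ours computes the volume directly, using only Dirichlet's integral and the multinomial theorem. The argument applies without change to graphs with loops. As special cases we recover the Postnikov--Stanley formula and the constant term expressions for the volumes of the Chan--Robbins--Yuen polytopes of types $C$ and $D$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we compute the volume of the flow polytope of a signed graph by integrating out one vertex at a time. This gives an elementary and self-contained proof of the main theorem of M\'esz\'aros and Morales \cite{MM}.

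The classical case is that of a graph $H$ on $[n+1]=\{1,\ldots,n+1\}$ with all edges directed toward their larger endpoint. Its flow polytope consists of the ways to send one unit of flow from $1$ to $n+1$. Postnikov and Stanley \cite{S} found that the normalized volume of this polytope counts integer flows on the same graph: it is the value
\[
K_H\Big(0,d_2,\ldots,d_n,-\sum_{j=2}^n d_j\Big)
\]
of the Kostant partition function, where $d_j+1$ is the indegree of $j$. This formula and its extension to other netflows have been proved with residues by Baldoni and Vergne \cite{BV}, with subdivisions by M\'esz\'aros and Morales \cite{MM,MM2}, and with triangulations by Gonz\'alez D'Le\'on, Hanusa and Yip \cite{GHY}. Negishi, Sugiyama and Takakura \cite{NST} derived from the residue formula a recursion in the number of vertices. Residue algorithms for the other classical root systems appear in \cite{BBCV}.

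A signed graph $G$ has negative edges $(i,j,-)$, which stand for the roots $\ee_i-\ee_j$, and positive edges $(i,j,+)$, which stand for the roots $\ee_i+\ee_j$. Its flow polytope $\F_G$ is the set of ways to write $2\ee_1$ as a nonnegative real combination of these roots. To express its volume, M\'esz\'aros and Morales introduced the \textbf{dynamic Kostant partition function} $\Kd_G$, whose generating series is
\begin{equation}\label{series}
\sum_{\ba\in\Z^{n+1}}\Kd_G(\ba)\,x_1^{a_1}\cdots x_{n+1}^{a_{n+1}}
=\prod_{(i,j,-)\in E(G)}\frac1{1-x_i/x_j}\prod_{(i,j,+)\in E(G)}\frac1{1-x_i-x_j}.
\end{equation}
Here the factors are expanded as geometric series in $x_i/x_j$ and in $x_i+x_j$. For loopless graphs the following is their theorem \cite[Section 6]{MM}.

\begin{mainthm}
Let $G$ be a signed graph on $[n+1]$, possibly with loops, and let $d_j+1$ be the number of negative edges entering $j$. If $G$ has a positive edge and $d_2,\ldots,d_{n+1}\ge0$, then
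\[
\vol(\F_G)=\Kd_G(0,d_2,\ldots,d_{n+1}).
\]
\end{mainthm}

The two hypotheses are tacit in \cite{MM}, where $G$ is assumed only to be loopless and connected. They cost nothing: when one of them fails, the identity is either false or reads $0=0$ for an empty polytope (Proposition \ref{degenerate}).

The idea of the proof is as follows. Once the flows leaving a vertex $j$ are known, the flows entering it range over a simplex of dimension $d_j$. Integrating a monomial over this simplex raises its degree by $d_j$, and the multinomial theorem then shares this degree among the edges leaving $j$. Thus the \emph{exponents} behave like an integer flow with netflow $d_j$ at $j$. A positive edge receives an exponent from each of its ends, and multiplying the two powers produces the binomial coefficient found in $(1-x_i-x_j)^{-1}$.

The closest earlier work is the proof in \cite{MM}, which is the only other proof of the signed theorem that we know. We borrow two ideas from it: treating the vertices in increasing order, which goes back to Postnikov and Stanley, and splitting a positive edge into two halves. That proof goes on to use six reduction rules, a subdivision lemma indexed by signed noncrossing trees, and a bijection between sequences of such trees and flows on a graph that grows during the process. We replace all of this by one classical integral, Lemma \ref{dirichlet}. Our proof uses no result from the literature on flow polytopes. It does not, however, produce a triangulation, as \cite{MM} does.

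\medskip
\noindent\textbf{Outline:} Section \ref{sec:defs} contains the definitions and writes both sides of the theorem in a convenient form. In Section \ref{sec:vol} we prove the theorem and then account for the degenerate graphs. Section \ref{sec:special} treats signless graphs and the signed Chan--Robbins--Yuen polytopes.

\section{Signed graphs, partition functions, and flow polytopes}\label{sec:defs}

In this section we fix notation, expand $\Kd_G$ as a finite sum, and write the volume of $\F_G$ as an iterated integral. Throughout, $\N=\{0,1,2,\ldots\}$, and $u(S)$ abbreviates $\sum_{h\in S}u_h$.

\subsection{Signed graphs and their exits}

A \textbf{signed graph} $G$ on $[n+1]$ has a finite set $E^-$ of \textbf{negative edges} $(i,j,-)$ with $i<j$, and a finite set $E^+$ of \textbf{positive edges} $(i,j,+)$ with $i\le j$. Parallel edges are allowed and are regarded as distinct. Put $E=E^-\cup E^+$ and $N=\#E$.

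A negative edge $(i,j,-)$ \textbf{enters} $j$ and is an \textbf{exit} at $i$. A positive edge $e=(i,j,+)$ enters no vertex and has two halves: $e'$ is an exit at $i$, and $e''$ is an exit at $j$. In particular a loop gives two exits at its vertex. Let $\In_j$ be the set of edges entering $j$, and let $\Out_j$ be the set of exits at $j$. Then
\begin{equation}\label{order}
\In_j\subseteq \Out_1\cup\cdots\cup\Out_{j-1}.
\end{equation}
We set $d_1=0$ and $d_j=\#\In_j-1$ for $j\ge2$.

For $f\in\R^E$ and $e\in E^+$, write $f_{e'}=f_{e''}=f_e$. The \textbf{flow polytope} with netflow $\ba\in\Z^{n+1}$ is
\[
\F_G(\ba)=\{f\in\R_{\ge0}^E\mid f(\Out_j)-f(\In_j)=a_j\text{ for all }j\in[n+1]\}.
\]
These equations say that the combination of the roots with coefficients $f_e$ equals $\ba$. The \textbf{Kostant partition function} $K_G(\ba)$ is the number of integer points of $\F_G(\ba)$. We abbreviate $\F_G(2,0,\ldots,0)$ to $\F_G$.

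\subsection{The dynamic Kostant partition function}

The function $\Kd_G$ is a weighted count of integer flows in which the two halves of a positive edge may carry different values.

\begin{lemma}\label{expand}
Let $B(\ba)$ be the set of maps $b\colon\Out_1\cup\cdots\cup\Out_{n+1}\to\N$ such that $b(\Out_j)-b(\In_j)=a_j$ for all $j$. Then $B(\ba)$ is finite, and
\[
\Kd_G(\ba)=\sum_{b\in B(\ba)}w(b),\qquad\text{where}\quad w(b)=\prod_{e\in E^+}\binom{b_{e'}+b_{e''}}{b_{e'}}.
\]
\end{lemma}

\begin{proof}
By \eqref{order} and induction on $j$, the sums $b(\Out_j)=a_j+b(\In_j)$ are bounded, so $B(\ba)$ is finite. Now substitute in \eqref{series} the expansions
\[
\frac1{1-x_i/x_j}=\sum_{k\ge0}x_i^kx_j^{-k},\qquad
\frac1{1-x_i-x_j}=\sum_{\ell,r\ge0}\binom{\ell+r}{\ell}x_i^\ell x_j^r.\qedhere
\]
\end{proof}

\begin{remark}
In \cite{MM}, $\Kd_G$ is first defined as the number of \emph{dynamic flows}, in which a positive edge carrying $\ell$ units on its left half is given $\ell+1$ right halves. There are $\binom{\ell+r}{\ell}$ ways to place a total of $r$ units on these. So Lemma \ref{expand} is also immediate from that definition.
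\end{remark}

\subsection{The volume as an iterated integral}

Call $G$ \textbf{admissible} if the sets $E^+,\In_2,\ldots,\In_{n+1}$ are all nonempty; this is the hypothesis of the theorem. These $n+1$ sets then partition $E$, and we call them \textbf{blocks}. Put $D=N-n-1$.

The sum of the equations defining $\F_G$ is $2f(E^+)=2$, and it may replace the equation at vertex $1$. Hence $\F_G$ is the set of nonnegative solutions of
\begin{equation}\label{system}
f(E^+)=1,\qquad f(\In_{n+1})=f(\Out_{n+1}),\qquad\ldots,\qquad f(\In_2)=f(\Out_2).
\end{equation}
This system is triangular, since $f(\Out_j)$ involves only edges of $E^+\cup\In_{j+1}\cup\cdots\cup\In_{n+1}$.

Suppose that $G$ is admissible, and mark one edge in each block. Read from left to right, \eqref{system} expresses the flow on each marked edge as an affine function, with integer coefficients, of the flows on the $D$ unmarked edges. So the unmarked flows identify the real solutions of \eqref{system} with $\R^D$, and the integer solutions with $\Z^D$. The \textbf{normalized volume} $\vol(\F_G)$ is $D!$ times the Lebesgue measure of $\F_G$ in these lattice coordinates. This is the usual normalized volume if $\dim\F_G=D$, and it is zero if the dimension is smaller.

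For a nonempty finite set $S$ and $s\ge0$, let
\[
\Delta(S,s)=\{t\in\R_{\ge0}^S\mid t(S)=s\}.
\]
We integrate over this simplex with respect to Lebesgue measure in all coordinates but one. When $\#S=1$ this means evaluation at its only point. The right-hand sides in \eqref{system} are nonnegative for nonnegative flows, so each block in turn ranges over a whole simplex, and Fubini's theorem gives
\begin{equation}\label{tower}
\vol(\F_G)=D!\int_{\Delta(E^+,1)}\ \int_{\Delta(\In_{n+1},\,f(\Out_{n+1}))}\cdots\int_{\Delta(\In_2,\,f(\Out_2))}1 .
\end{equation}

\section{Volumes of flow polytopes of signed graphs}\label{sec:vol}

In this section we evaluate \eqref{tower} from the inside out.

\subsection{Dirichlet's integral}

For $m\in\N$ write $t^{\dv m}=t^m/m!$, with $0^{\dv0}=1$. In this notation the multinomial theorem states that, for any finite set $T$,
\begin{equation}\label{multinomial}
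u(T)^{\dv m}=\sum_{c\in\N^T,\ c(T)=m}\ \prod_{h\in T}u_h^{\dv{c_h}}.
\end{equation}

\begin{lemma}[Dirichlet's integral]\label{dirichlet}
For a nonempty finite set $S$, a real number $s\ge0$ and $b\in\N^S$,
\[
\int_{\Delta(S,s)}\ \prod_{e\in S}t_e^{\dv{b_e}}=s^{\dv{b(S)+\#S-1}}.
\]
\end{lemma}

\begin{proof}
This is clear for $\#S=1$. For larger $S$, fix one of the integration variables, apply induction to the remaining coordinates, and finish with the beta integral $\int_0^s t^{\dv p}(s-t)^{\dv q}\,dt=s^{\dv{p+q+1}}$.
\end{proof}

\subsection{The volume formula}

\begin{theorem}\label{main}
If $G$ is an admissible signed graph on $[n+1]$, possibly with loops, then
\[
\vol(\F_G)=\Kd_G(0,d_2,\ldots,d_{n+1}).
\]
\end{theorem}

\begin{example}[The computation for a graph from \cite{MM}]
Let $G$ have two edges $(1,2,-)$ and the five edges $(2,3,-)$, $(2,4,-)$, $(3,4,-)$, $(1,3,+)$, $(2,4,+)$. Denote the flows on these five by $u,v,z,p,q$. Here $D=3$, and the integrals at the vertices $2$, $3$, $4$ give in turn
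\[
u+v+q,\qquad (z+p)+v+q,\qquad q^{\dv2}+pq+q^{\dv2}+2q^{\dv2}.
\]
Both $q^{\dv2}$ and $pq$ have integral $1/3!$ over the segment $p+q=1$. Hence $\vol(\F_G)=1+1+1+2=5$. The four terms are the four elements of $B(0,1,0,1)$, with their weights.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P_j$ be the result of performing the integrals in \eqref{tower} at the vertices $2,\ldots,j$. Thus
\[
P_1=1,\qquad P_j=\int_{\Delta(\In_j,\,f(\Out_j))}P_{j-1}.
\]
Let $B_j$ be the finite set of maps $b\colon\Out_1\cup\cdots\cup\Out_j\to\N$ such that $b(\Out_i)=b(\In_i)+d_i$ for all $i\le j$. Let
\[
R_j=(\Out_1\cup\cdots\cup\Out_j)\setminus(\In_2\cup\cdots\cup\In_j)
\]
be the set of exits that have been reached but not yet integrated out. We claim that
\begin{equation}\label{claim}
P_j=\sum_{b\in B_j}\ \prod_{h\in R_j}f_h^{\dv{b_h}}.
\end{equation}

For $j=1$ the only element of $B_1$ is $b=0$, so both sides equal $1$. Let $j\ge2$, and consider the term of $P_{j-1}$ indexed by $b\in B_{j-1}$. We have $\In_j\subseteq R_{j-1}$ by \eqref{order}, and the factors indexed by $R_{j-1}\setminus\In_j$ do not involve the variables of integration. For the other factors, Lemma \ref{dirichlet} and \eqref{multinomial} give
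\[
\int_{\Delta(\In_j,\,f(\Out_j))}\ \prod_{e\in\In_j}f_e^{\dv{b_e}}
\;=\;f(\Out_j)^{\dv{b(\In_j)+d_j}}
\;=\sum_{\substack{c\in\N^{\Out_j}\\ c(\Out_j)=b(\In_j)+d_j}}\ \prod_{h\in\Out_j}f_h^{\dv{c_h}}.
\]
The maps $c$ in this sum are exactly the ways to extend $b$ to an element of $B_j$. Since $R_j$ is the disjoint union of $R_{j-1}\setminus\In_j$ and $\Out_j$, this proves \eqref{claim}.

Now take $j=n+1$. Then $B_{n+1}=B(0,d_2,\ldots,d_{n+1})$, and $R_{n+1}$ consists of the halves of the positive edges. Since $t^{\dv\ell}t^{\dv r}=\binom{\ell+r}{\ell}t^{\dv{\ell+r}}$, we obtain
\[
P_{n+1}=\sum_{b\in B_{n+1}}w(b)\prod_{e\in E^+}f_e^{\dv{b_{e'}+b_{e''}}}.
\]
Adding the equations that define $B_{n+1}$ shows that each of these monomials has degree $\sum_j d_j=\#E^--n$. By Lemma \ref{dirichlet}, each product over $E^+$ therefore has integral
\[
1^{\dv{\#E^--n+\#E^+-1}}=1/D!
\]
over $\Delta(E^+,1)$. So \eqref{tower} reads $\vol(\F_G)=\sum_{b\in B_{n+1}}w(b)$, which is $\Kd_G(0,d_2,\ldots,d_{n+1})$ by Lemma \ref{expand}.
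\end{proof}

\subsection{Degenerate graphs}

The proof is complete, and it remains to check that no case of the theorem of \cite{MM} has been lost. Some nondegeneracy assumption is needed even for loopless connected graphs. For example, if the edges are $(1,2,-)$, $(1,2,+)$, $(1,3,+)$, then $\F_G$ is the single point $(1,1,0)$, while $\Kd_G(0,0,-1)=0$.

For a nonempty $\F_G$, let $\nu(\F_G)>0$ denote its normalized volume within its own affine span. Parts (i) and (ii) below show that Theorem \ref{main} contains every nontrivial case in which the volume formula is true. Part (iii) shows that the theorem also computes $\nu(\F_G)$ in the other cases.

\begin{proposition}\label{degenerate}
Let $G$ be any signed graph on $[n+1]$, and put $K=\Kd_G(0,d_2,\ldots,d_{n+1})$.
\begin{enumerate}
\item[(i)] Suppose that $\F_G\ne\varnothing$. If $G$ is admissible and $\dim\F_G=N-n-1$, then $K=\nu(\F_G)$. Otherwise $K=0$.
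\item[(ii)] Suppose that $\F_G=\varnothing$. Then $K=0$, unless $G$ is a tree of negative edges with all $d_j=0$, in which case $K=1$.
\item[(iii)] Suppose that $\F_G\ne\varnothing$. Delete the edges on which every flow in $\F_G$ vanishes, delete the isolated vertices, and renumber the others in order. The resulting graph $G'$ is admissible, and $\nu(\F_G)=\vol(\F_{G'})$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\In_j=\varnothing$ for some $j\ge2$, then the equation $b(\Out_j)=-1$ has no solution, so $K=0$.

(i) A point of $\F_G$ has $f(E^+)=1$, so $G$ has a positive edge. If $G$ is not admissible, then $K=0$ by the observation above. If it is admissible, apply Theorem \ref{main}.

(ii) For admissible $G$, the system \eqref{system} can be solved block by block in nonnegative numbers. So $G$ is not admissible, and by the observation above we may assume that $E^+=\varnothing$ and all $d_j\ge0$. Adding the equations in Lemma \ref{expand} shows that $K=0$ unless all $d_j=0$. In that case $G$ is a tree, and $b=0$ is the only solution.

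(iii) The polytope $\F_G$ is $\F_{G'}$ with zero coordinates appended. By averaging flows we find $f\in\F_{G'}$ that is positive on every edge. The equations $f(E^+)=1$ and $f(\In_j)=f(\Out_j)$ then force every block of $G'$ to be nonempty. Moreover, $\F_{G'}$ contains a neighborhood of $f$ in the solution space of \eqref{system}, so it has full dimension there.
\end{proof}

\section{Signless graphs and the signed Chan--Robbins--Yuen polytopes}\label{sec:special}

In this section we deduce three known volume formulas from Theorem \ref{main}.

\subsection{Graphs with only negative edges}

\begin{corollary}[Postnikov--Stanley \cite{S}]
Let $n\ge1$, and let $H$ be a graph on $[n+1]$ with only negative edges and with $d_2,\ldots,d_{n+1}\ge0$. Then the normalized volume of $\F_H(1,0,\ldots,0,-1)$, in dimension $\#E(H)-n$, is
\[
K_H\Big(0,d_2,\ldots,d_n,-\sum_{j=2}^n d_j\Big).
\]
\end{corollary}

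\begin{proof}
Form $G$ by adding the edge $e=(1,n+1,+)$ to $H$. By \eqref{system} we have $f_e=1$, so dropping this coordinate is a lattice-preserving identification of $\F_G$ with $\F_H(1,0,\ldots,0,-1)$. Every $b\in B(0,d_2,\ldots,d_{n+1})$ has $b_{e'}=0$, hence weight $1$, and has $b_{e''}=d_2+\cdots+d_{n+1}$. Its values on the edges of $H$ form an arbitrary integer flow with the stated netflow.
\end{proof}

\subsection{Types $C$ and $D$}

Let $CRYD_{n+1}$ be the polytope $\F_G$ of the graph with all edges $(i,j,\pm)$ for $1\le i<j\le n+1$. Let $CRYC_{n+1}$ be the polytope obtained when a loop is added at every vertex. These analogues of the Chan--Robbins--Yuen polytope were introduced in \cite{MM}, which contains the type $D$ case of the next statement. The type $C$ case is due to Corteel, Kim and M\'esz\'aros \cite[Section 3]{CKM}, who removed the loops by a further subdivision and a further bijection.

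\begin{corollary}[\cite{MM,CKM}]\label{cry}
The normalized volumes of $CRYD_{n+1}$ and $CRYC_{n+1}$ are the values at $\epsilon=0$ and $\epsilon=1$, respectively, of
\[
\CT_{x_{n-1}}\cdots\CT_{x_1}\ \prod_{i=1}^{n-1}x_i^{-1}(1-x_i)^{-2}(1-2x_i)^{-\epsilon}
\prod_{1\le i<j\le n-1}(x_j-x_i)^{-1}(1-x_i-x_j)^{-1}.
\]
Here $\CT$ denotes the constant term, and $(x_j-x_i)^{-1}$ is expanded in powers of $x_i/x_j$.
\end{corollary}

\begin{proof}
Both graphs are admissible, with $d_j=j-2$ for $j\ge2$, so the volume is $\Kd_G(0,0,1,\ldots,n-1)$. This number is positive, as we see by placing $d_j$ on the second half of each edge $(1,j,+)$; hence the polytopes have dimension $D$. Since $a_1=a_2=0$, every $b$ in Lemma \ref{expand} vanishes on $\Out_1\cup\Out_2$. We may thus put $x_1=0$ and then $x_2=0$ in \eqref{series}. Rename $x_{i+2}$ as $x_i$, write $(1-x_i/x_j)^{-1}=x_j(x_j-x_i)^{-1}$, and take the coefficient of $x_1x_2^2\cdots x_{n-1}^{n-1}$.
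\end{proof}

Each of these constant terms is a power of $2$ times a product of Catalan numbers. This was shown by Zeilberger and by Kim in type $D$ (see \cite{K}), and in \cite{CKM} in type $C$.

\begin{remark}
Corteel, Kim and M\'esz\'aros \cite{CKM} ask for which graphs with loops the volume formula holds. If a loop at $i$ contributes $(1-2x_i)^{-1}$ to \eqref{series}, as it does in their type $C$ formula, then Theorem \ref{main} and Proposition \ref{degenerate} give the answer: the conditions are the same as for loopless graphs. The counterexample in the arXiv version of \cite{CKM} has vertex set $[3]$, three edges $(1,2,-)$ and a loop at $2$. It fails because vertex $3$ is isolated. With that vertex deleted, the polytope is twice a unimodular triangle, and its volume $4$ is indeed the coefficient of $x_2^2$ in $(1-2x_2)^{-1}$.
\end{remark}

\end{document}
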